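\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BM}{\overline{H}}
\newcommand{\wF}{\widetilde{F}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Rigidity of $3$-Sasakian spheres with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
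We prove that a compact $3$-Sasakian manifold with the integral homology of a sphere is the round sphere as soon as it has one Killing field besides the Reeb fields. Hence no exotic sphere, of any dimension, carries a $3$-Sasakian metric with isometry group of dimension greater than three. More precisely, if a circle of automorphisms has a fixed component of codimension $4q$, then the vanishing of the integral cohomology in degrees $1,\dots,2q$ already forces the manifold to be round. Examples show that this range cannot be reduced in general, and that Sasaki-Einstein spheres behave differently. We also obtain a topological smoothness criterion for isolated symplectic singularities with an action of a two-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(N,g)$ be a compact connected Riemannian manifold, and consider its cone $(N\times\RR^+,\ r^2g+dr^2)$. One calls $N$ \emph{Sasaki-Einstein} when the cone is K\"ahler and Ricci flat, and \emph{$3$-Sasakian} when the cone is hyperk\"ahler. In the second case $\dim N=4n+3$, and the three Reeb vector fields generate a locally free isometric action of $\Sp(1)$. So the isometry group has dimension at least three. The isometries which preserve each Reeb field form the \emph{automorphism group} $\Aut(N)$. We assume throughout that $n\geq1$.

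A basic problem is to decide which manifolds admit a $3$-Sasakian structure, and in particular to tell them apart from those which are only Sasaki-Einstein. Galicki and Salamon \cite{GS} proved that the Betti numbers $b_1,b_3,\dots,b_{2n+1}$ of a $3$-Sasakian manifold vanish. Fern\'andez, Ivanov and Mu\~noz \cite{FIM} proved that a simply connected $3$-Sasakian $7$-manifold with $b_2\geq2$ is never formal. Both obstructions are rational, so they give no information on spheres.

Spheres have many Sasaki-Einstein metrics. After the work of Boyer, Galicki and Koll\'ar \cite{BGK}, Liu, Sano and Tasin \cite{LST} found infinitely many families of them on each homotopy sphere of odd dimension at least five which bounds a parallelizable manifold. By contrast, the round metric is the only $3$-Sasakian metric known on a homotopy sphere, and one would like to know whether there is another one, possibly on an exotic sphere. Torsion is essential in this question. Indeed, the self-dual Einstein orbifolds of Hitchin \cite{Hit} give rise to $2$-connected $3$-Sasakian $7$-manifolds $P_k$ with $H^4(P_k;\ZZ)=\ZZ_k$, for every $k\geq1$ (see \cite{GWZ}).

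The answer is known in two extreme situations. Regular $3$-Sasakian manifolds are homogeneous, by the recent proofs of the LeBrun-Salamon conjecture \cite{OAI,HLW}. Those whose automorphism group has the maximal rank $n+1$ were classified by Bielawski \cite{Bie}. In both classes the only homotopy sphere is the round one. Here we make no regularity assumption, and a single Killing field is enough.

\begin{theorem}\label{th:sphere}
Let $(N,g)$ be a compact $3$-Sasakian manifold with the integral homology of $S^{4n+3}$. If its isometry group has dimension greater than three, then $(N,g)$ is isometric to the round sphere. In particular, no exotic sphere admits a $3$-Sasakian metric with isometry group of dimension greater than three.
\end{theorem}

We do not settle the remaining case, in which the isometry group has dimension exactly three. Theorem \ref{th:sphere} follows from a more precise result, where nothing is assumed on the cohomology of high degree.

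\begin{theorem}\label{th:main}
Let $(N,g)$ be a compact $3$-Sasakian manifold of dimension $4n+3$, and let $U\subset\Aut(N)$ be a circle. Let $4q$ be the codimension of some component of the fixed point set of $U$, and put $q=n+1$ if $U$ has no fixed points. If
$$
H^j(N;\ZZ)=0\qquad\text{for }\ 0<j\leq 2q,
$$
then $(N,g)$ is isometric to the round sphere.
\end{theorem}

The bound $2q$ cannot be replaced by $2q-1$, and Theorem \ref{th:sphere} is false for Sasaki-Einstein metrics. We show this at the end of section \ref{sec:rigidity}. There we also deduce that a non-round $3$-Sasakian manifold whose automorphism group has rank $p\geq1$ has non-zero integral cohomology in some positive degree at most $2(n+2-p)$. Moreover, an isolated symplectic singularity with an effective action of $(\CC^*)^2$ cannot have a homology sphere as its link. The last statement is an analogue of Mumford's theorem on normal surfaces \cite{Mum}.

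In the proof, the circle filters the cone by invariant subvarieties. The vanishing of integral cohomology says that each of them is attached to the previous one with multiplicity one. This alone does not imply smoothness, as Brieskorn spheres show. The hyperk\"ahler metric enters through a single twistor line. We prove, one step at a time, that the members of the filtration are smooth along this line. The last step produces a holomorphic function of linear growth on the cone.

Fixed point sets of small codimension were used for smooth positive quaternionic K\"ahler manifolds by Fang \cite{Fang}, and the Bia\l ynicki-Birula decomposition was applied to smooth twistor spaces by Buczy\'nski, Wi\'sniewski and Weber \cite{BWW}. Reading the torsion of a link from multiplicities attached to a torus action is in the spirit of Juteau and Williamson \cite{JW}. The final step is the equality case of the Lichnerowicz obstruction of \cite{GMSY}.

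\section{Affine cones and torus actions}\label{sec:cones}

This section contains the topological part of the argument, and no metric appears in it. Coefficients are integers unless we say otherwise.

By a \emph{cone} we mean an irreducible complex affine variety $X=\operatorname{Spec}R$, where $R=\bigoplus_{k\geq0}R_k$ and $R_0=\CC$, such that the complement $X^*$ of the vertex $0$ is smooth and non-empty. The grading defines \emph{dilations} $x\mapsto\lambda x$, with $f(\lambda x)=\lambda^kf(x)$ for $f\in R_k$ and $\lambda\in\CC^*$. The \emph{link} of $X$ is the closed oriented manifold $X^*/\RR^+$. The normalization of a cone is again a cone. The normalization map is a homeomorphism, and an isomorphism away from the vertex.

\begin{lemma}\label{lem:linear}
Let $F$ be a normal cone of dimension $d$ whose link is a homology sphere. Suppose that for every $x\in F^*$ there is a holomorphic function on $F$, homogeneous of degree one, which does not vanish at $x$. Then $F$ is isomorphic to $\CC^d$ with its usual dilations.
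\end{lemma}

\begin{proof}
The dilations act freely on $F^*$, so $P=F^*/\CC^*$ is a projective manifold of dimension $d-1$. The functions of degree one are the sections of an ample line bundle on $P$, and they have no base points. Let $h$ be the first Chern class of this bundle. The link is the associated circle bundle, so the Gysin sequence shows that $h^{d-1}$ generates $H^{2d-2}(P)$. Hence $d$ general functions of degree one define a finite morphism $P\to\PP^{d-1}$ of degree one. The corresponding morphism $F\to\CC^d$ is finite and birational, and so it is an isomorphism.
\end{proof}

From now on, $X$ is a normal cone of dimension $m$ with link $N$, and we are given a second algebraic action of $\CC^*$ which commutes with the dilations. Choose generators $w_1,\dots,w_e$ of $R$ such that $w_i$ has degree $k_i>0$ and has weight $l_i$ for the second action. They embed $X$ in $\CC^e$. For $t\in\QQ$, put
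\begin{align*}
X_{\leq t}&=\{x\in X\mid w_i(x)=0\text{ whenever }l_i>tk_i\},\\
X_{<t}&=\{x\in X\mid w_i(x)=0\text{ whenever }l_i\geq tk_i\},\\
X_{\geq t}&=\{x\in X\mid w_i(x)=0\text{ whenever }l_i<tk_i\},
\end{align*}
and $F_t=X_{\leq t}\cap X_{\geq t}$. All these sets are given their reduced structure.

Write $t=a/b$ with $b>0$, and let $\gamma_t(\lambda)$ be the dilation by $\lambda^a$ composed with the second action of $\lambda^{-b}$. It multiplies $w_i$ by $\lambda^{ak_i-bl_i}$. Thus $F_t$ is the fixed point set of $\gamma_t$, and $X_{\leq t}$ is the set where
$$
\pi_t(x)=\lim_{\lambda\to0}\gamma_t(\lambda)x
$$
exists. The map $\pi_t\colon X_{\leq t}\to F_t$ is the restriction of a coordinate projection. It commutes with dilations, and $\pi_t^{-1}(0)=X_{<t}$.

We call $t$ \emph{critical} if $F_t\neq\{0\}$. For $x\neq0$, the largest and the smallest of the numbers $l_i/k_i$ with $w_i(x)\neq0$ are critical. Therefore $X=X_{\leq t}$ for the largest critical value $t$, and $X_{<t}=X_{\leq t'}$ if $t'<t$ are consecutive critical values.

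The theorem of Bia\l ynicki-Birula \cite{BB}, applied to the action of $\gamma_t$ on $X^*$, gives the following facts. The varieties $F_t^*=F_t\setminus\{0\}$ and $C_t=X_{\leq t}\setminus X_{<t}$ are smooth. The map $\pi_t\colon C_t\to F_t^*$ is a bundle of affine spaces over each component of $F_t^*$. At $x\in F_t^*$, the tangent space of $C_t$ is the sum of the weight spaces of $\gamma_t$ in $T_xX$ with weight $\geq0$. In the same way, near $x$ the set $X_{\geq t}$ is smooth, and is tangent to the sum of the weight spaces with weight $\leq0$.

We denote Borel-Moore homology by $\BM_k$ (see \cite[Section 19.1]{Ful}). For a variety $V$ of dimension $c$, the group $\BM_k(V)$ is zero if $k>2c$, and $\BM_{2c}(V)$ is freely generated by the classes of the components of dimension $c$.

\begin{proposition}\label{prop:mult}
Let $1\leq q\leq m-1$, and suppose that
\begin{equation}\label{eq:hyp}
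H^j(N)=0\ \text{ for }\ 0<j\leq2q,\qquad\dim X_{\leq0}\geq m-q.
\end{equation}
Then the following holds for every critical value $t>0$.
\begin{enumerate}[\rm(i)]
\item The varieties $X_{\leq t}$, $X_{<t}$ and $F_t$ are irreducible, and $\dim X_{\leq t}=\dim X_{<t}+\dim F_t$.
\item The link of $F_t$ is a homology sphere.
\item Let $y\neq0$ be a smooth point of $V=X_{<t}$, and let $\rho$ be a holomorphic retraction onto $V$ of a neighbourhood of $y$ in $X$. Let $\nu\colon\wF_t\to F_t$ be the normalization. Then there is a holomorphic homeomorphism of germs
$$
\Psi\colon(V\times\wF_t,(y,0))\longrightarrow(X_{\leq t},y)
$$
such that $\rho(\Psi(y',x))=y'$ and $\pi_t(\Psi(y',x))=\nu(x)$. In particular, $\Psi(y',0)=y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that a closed subvariety $W\subset X$ is \emph{good} if it is irreducible and $\BM_k(W)=0$ for $2(m-q)\leq k<2\dim W$. For $k\geq2$ we have $\BM_k(X)=\BM_k(X^*)=H^{2m-k}(N)$, so $X$ is good. We argue by decreasing induction on the positive critical value $t$. Assuming that $W=X_{\leq t}$ is good, we prove (i), (ii) and (iii), and we show that $V=X_{<t}$ is good.

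Write $F=F_t$, $C=C_t$ and $\pi=\pi_t$. Since $C$ is open in $W$, it is irreducible, and so is $F^*=\pi(C)$. Put $d=\dim F$ and $c=\dim W-d$. Every component of the fibre $V=\pi^{-1}(0)$ has dimension at least $c$.

First we check that $\dim V=c$. Let $V_1$ be a component of $V$ of maximal dimension, and let $\kappa$ be its codimension in $X$. Since $X_{\leq0}\subset V$, we have $\kappa\leq q$. The quotient $Z=X^*/\CC^*$ is a projective variety with quotient singularities, so it satisfies rational Poincar\'e duality. By \eqref{eq:hyp} and the rational Gysin sequence of $N\to Z$, the space $H^{2\kappa}(Z;\QQ)$ is spanned by $h^\kappa$, where $h$ is an ample class. The class dual to the image $Z_1$ of $V_1\setminus\{0\}$ is non-zero, and it vanishes on $Z\setminus Z_1$. Thus $h^\kappa$ vanishes on $Z\setminus Z_1$, and this open set contains no projective variety of dimension $\geq\kappa$. Now $X_{\geq t}$ meets $V$ only at the vertex, and it has a component of dimension $m-c$. Hence $m-c-1<\kappa$, that is, $\dim V_1\leq c$. So $V$ has pure dimension $c$, and $c\geq m-q$.

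Next consider the exact sequence
$$
\BM_k(W)\longrightarrow\BM_k(C)\stackrel{\partial}{\longrightarrow}\BM_{k-1}(V)\longrightarrow\BM_{k-1}(W).
$$
By Poincar\'e duality on $C$, we have $\BM_k(C)=H^{2c+2d-k}(F^*)$. For $2c+1<k<2c+2d$, the two groups next to $\BM_k(C)$ vanish. Therefore $H^j(F^*)=0$ for $0<j<2d-1$, which is (ii). For $k=2c+1$, the two outer groups vanish, and we get an isomorphism
\begin{equation}\label{eq:boundary}
\partial\colon\ZZ\cong H^{2d-1}(F^*)\stackrel{\cong}{\longrightarrow}\BM_{2c}(V).
\end{equation}
So $V$ is irreducible, and (i) follows. For $2(m-q)\leq k<2c$, both $\BM_{k+1}(C)$ and $\BM_k(W)$ are zero, hence $\BM_k(V)=0$. Thus $V$ is good.

It remains to prove (iii). The map $\Phi=(\rho,\pi)$, from a neighbourhood of $y$ in $W$ to $V\times F$, has $y$ as the only point over $(y,0)$. So it restricts to a finite proper map $\Phi\colon W'\to B\times F'$. Here $W'$ is a neighbourhood of $y$ in $W$, the set $B$ is a ball around $y$ in $V$, and $F'\subset F$ is defined by $\sum|w_i|^{2/k_i}<\varepsilon$. Over the connected manifold $B\times(F'\setminus\{0\})$, the map $\Phi$ is a branched covering of some degree $\mu\geq1$, with total space $W'\cap C$. Over $B\times\{0\}$ it is the identity of $B=W'\cap V$.

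Let $\alpha$ generate $H^{2d-1}(F^*)$. Then $o=\pi^*\alpha\cap[C]$ generates $\BM_{2c+1}(C)$. By the projection formula,
$$
\Phi_*(o|_{W'\cap C})=\mu\,\big(\alpha\cap[B\times(F'\setminus\{0\})]\big)=\pm\mu\,[B\times I],
$$
where $I$ is the intersection of $F'$ with a real ray $\RR^+x$, for any $x\in F^*$. The boundary of the last class is $\pm\mu[B\times\{0\}]$. Since $\partial$ commutes with restriction to open sets and with proper direct images, we obtain $\partial o=\pm\mu[V]$. By \eqref{eq:boundary}, $\mu=1$.

Hence $\Phi$ is biholomorphic over $B\times(F'\setminus\{0\})$. Its inverse is locally bounded near $B\times\{0\}$, because $\Phi$ is proper. So the inverse extends to a holomorphic map $\Psi$ from the normal space $B\times\nu^{-1}(F')$ to $W'$, with $\Phi\circ\Psi=\mathrm{id}\times\nu$. This identity shows that $\Psi$ is injective and proper. Its image contains the dense set $W'\cap C$, so $\Psi$ is a homeomorphism.
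\end{proof}

\section{Rigidity of $3$-Sasakian manifolds}\label{sec:rigidity}

We begin with some standard facts, for which we refer to \cite{BG}. Let $(N,g)$ be a compact $3$-Sasakian manifold of dimension $4n+3$. Let $J_1,J_2,J_3$ be the parallel complex structures of the cone, and let $\zeta=r\partial_r$. The vector fields $\zeta,J_1\zeta,J_2\zeta,J_3\zeta$ generate an action of the group $\HH^*$ of non-zero quaternions. This action commutes with that of $\Aut(N)$.

We always use the complex structure $J_1$. Adding the vertex to the metric cone gives a normal cone $X$ in the sense of section \ref{sec:cones}, of dimension $m=2n+2$ and with link $N$. The dilations are given by $\CC^*\subset\HH^*$, and $R_k$ is the space of holomorphic functions homogeneous of degree $k$. The quotient $X^*/\CC^*$ is the twistor space. A circle $U=\{u_\theta\}\subset\Aut(N)$ acts on each finite-dimensional space $R_k$, so its action extends to an algebraic action of $\CC^*$. We take this as the second action, and we keep the notation of section \ref{sec:cones}.

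For $x\in X^*$, the \emph{twistor plane} of $x$ is the holomorphic immersion
$$
\iota\colon\CC^2\setminus\{0\}\longrightarrow X^*,\qquad\iota(z_1,z_2)=(z_1+z_2\mathbf{j})\cdot x.
$$
It commutes with dilations, it is totally geodesic, and it induces a constant multiple of the Euclidean metric. The next lemma is the familiar fact that the normal bundle of a twistor line is a sum of copies of $\mathcal O(1)$, stated on the cone.

\begin{lemma}\label{lem:frame}
The bundle $\iota^*TX^*$ is trivialized by the space $E$ of its parallel sections. These sections are holomorphic. If $\delta_\lambda$ denotes the dilation by $\lambda$, then
\begin{equation}\label{eq:frame}
d\delta_\lambda(v(z))=\lambda\,v(\lambda z)\qquad\text{for all }v\in E.
\end{equation}
\end{lemma}

\begin{proof}
On a metric cone $\nabla\zeta=\mathrm{Id}$, so $\nabla(J_s\zeta)=J_s$. Thus all curvature operators annihilate the tangent space of the plane. By the symmetries of the curvature tensor, the pulled back connection is flat. It has no monodromy because $\CC^2\setminus\{0\}$ is simply connected. Parallel sections are holomorphic because the metric is K\"ahler. For $v\in E$, the Lie derivatives are $L_\zeta v=-\nabla_v\zeta=-v$ and $L_{J_1\zeta}v=-J_1v$. Integrating them gives \eqref{eq:frame}.
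\end{proof}

Suppose now that $x\in F_s^*$. Then $u_\theta x=e^{is\theta}x$, and therefore
$$
u_\theta\,\iota(z_1,z_2)=\iota(e^{is\theta}z_1,e^{-is\theta}z_2).
$$
In particular $\iota(0,1)\in F_{-s}^*$, so the set of critical values is symmetric about $0$. As $U$ acts non-trivially, there is a positive critical value.

The isometries $u_\theta$ induce a unitary action of $\RR$ on $E$. Hence $E=\bigoplus_\eta E_\eta$, where
$$
du_\theta(v(z))=e^{i\eta\theta}\,v(e^{is\theta}z_1,e^{-is\theta}z_2)\qquad\text{for }v\in E_\eta.
$$
Note that $\iota_*(\partial/\partial z_1)\in E_s$. We write $E_{\leq t}=\bigoplus_{\eta\leq t}E_\eta$, and we denote by $v_\eta$ the component of $v$ in $E_\eta$.

\begin{lemma}\label{lem:cell}
Let $x\in F_s^*$ with $s\geq0$, and let $\iota$ be its twistor plane.
\begin{enumerate}[\rm(i)]
\item If $s=0$, then $\iota(z)\in C_0$ and $T_{\iota(z)}C_0=E_{\leq0}$ for all $z$.
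\item If $s>0$ and $z_1\neq0$, then $\iota(z)\in C_s$ and $T_{\iota(z)}C_s=E_{\leq s}$. Moreover, $\pi_s(\iota(z))=z_1x$, and $d\pi_s(v(z))=v_s(z_1,0)$ for $v\in E_{\leq s}$.
\item If $s>0$, then $T_{\iota(0,1)}C_{-s}=E_{\leq-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=a/b$ with $b>0$. For $v\in E_\eta$ and $|\lambda|=1$, the formulas above give
$$
\gamma_s(\lambda)\iota(z)=\iota(z_1,\lambda^{2a}z_2),\qquad d\gamma_s(\lambda)(v(z))=\lambda^{a-b\eta}\,v(z_1,\lambda^{2a}z_2).
$$
Both sides are holomorphic in $\lambda$, so these identities hold for all $\lambda\in\CC^*$. At a point of the plane fixed by $\gamma_s$, the weight on $E_\eta$ is thus $a-b\eta$, which is non-negative exactly when $\eta\leq s$. This proves (i), and it proves (ii) at the points $\iota(z_1,0)$. Applying the same computation to $\gamma_{-s}$ gives (iii).

Let $s>0$ and $z_1\neq0$. The first identity shows that $\pi_s(\iota(z))=\iota(z_1,0)=z_1x$. If $v(z)$ is tangent to $C_s$, then $d\gamma_s(\lambda)(v(z))$ converges to $d\pi_s(v(z))$ as $\lambda\to0$. This forces $v\in E_{\leq s}$, and the limit is $v_s(z_1,0)$. Finally, $C_s$ has the same dimension at $\iota(z)$ as at $\iota(z_1,0)$, so its tangent space is all of $E_{\leq s}$.
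\end{proof}

\begin{definition}\label{def:linear}
Let $V\subset X$ be an irreducible closed subvariety which is invariant under dilations. We say that $V$ is \emph{linear along} a twistor plane $\iota$ if the image of $\iota$ lies in the smooth locus of $V$, and there is a subspace $E_V\subset E$ such that $T_{\iota(z)}V=E_V$ for all $z$.
\end{definition}

We denote by $V^\circ$ the smooth locus of $V\setminus\{0\}$. It is a connected manifold.

\begin{lemma}\label{lem:negative}
Let $V$ be linear along $\iota$. Let $\sigma$ be a holomorphic section of the normal bundle of $V^\circ$ in $X^*$, not identically zero, such that
$$
d\delta_\lambda(\sigma(y))=\lambda^k\sigma(\lambda y)
$$
for some integer $k\geq1$ and all $\lambda$ and $y$. Then $k=1$, and $\sigma\circ\iota$ is a non-zero constant element of $E/E_V$.
\end{lemma}

\begin{proof}
Let $i\geq0$ be the least order of vanishing of $\sigma$ at a point of the image of $\iota$. It is finite because $V^\circ$ is connected. The Taylor term of order $i$ of $\sigma$ is well defined at every point $\iota(z)$. It gives a holomorphic map
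$$
\sigma_i\colon\CC^2\setminus\{0\}\longrightarrow\operatorname{Sym}^iE_V^*\otimes E/E_V,
$$
which is not identically zero. By \eqref{eq:frame}, we have $\lambda\,\sigma_i(z)=\lambda^{k+i}\sigma_i(\lambda z)$. So $\sigma_i$ is homogeneous of degree $1-k-i$. It extends to $\CC^2$ by Hartogs' theorem, hence this degree is non-negative. Therefore $k=1$, $i=0$, and $\sigma_0$ is constant.
\end{proof}

The next two propositions are the inductive step and the starting point of the proof.

\begin{proposition}\label{prop:step}
Assume \eqref{eq:hyp}. Let $t>0$ be a critical value such that $X_{<t}$ is linear along a twistor plane $\iota$. Then $\wF_t$ is isomorphic to $\CC^d$ with its usual dilations, where $d=\dim F_t$, and $X_{\leq t}$ is linear along $\iota$.
\end{proposition}

\begin{proof}
Put $V=X_{<t}$, and fix $x\in\wF_t^*$. Given $y\in V^\circ$, choose $\rho$ and $\Psi$ as in Proposition \ref{prop:mult}(iii). Consider the arcs $\tau\mapsto\Psi(y',\tau x)$, for $y'\in V$ near $y$. They start at $y'$, and they lie outside $V$ for $\tau\neq0$. Let $k\geq1$ be the least order of contact with $V$ of these arcs. Then there is a holomorphic section $\sigma_x$ of the normal bundle near $y$, not identically zero, such that
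\begin{equation}\label{eq:leading}
f(\Psi(y',\tau x))=\tau^k\,df(\sigma_x(y'))+O(\tau^{k+1})
\end{equation}
for all local holomorphic functions $f$ vanishing on $V$.

Let $\rho'$ be another retraction, with corresponding map $\Psi'$. Then
$$
\Psi'(y',\tau x)=\Psi(y'',\tau x),\qquad y''=\rho(\Psi'(y',\tau x))=y'+O(\tau).
$$
So $k$ and $\sigma_x$ do not depend on the retraction. Since $V^\circ$ is connected, $k$ is constant and $\sigma_x$ is a global section over $V^\circ$.

The retraction $\delta_\lambda\circ\rho\circ\delta_\lambda^{-1}$ is defined near $\lambda y$, and its map $\Psi_\lambda$ satisfies $\Psi_\lambda(\lambda y',\lambda\tau x)=\lambda\Psi(y',\tau x)$. Substituting this in \eqref{eq:leading}, we get $d\delta_\lambda(\sigma_x(y'))=\lambda^k\sigma_x(\lambda y')$. By Lemma \ref{lem:negative}, $k=1$, and
$$
L(x)=\frac{d}{d\tau}\Big|_{\tau=0}\Psi(\iota(z),\tau x)\quad\bmod E_V
$$
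is a non-zero element of $E/E_V$ which does not depend on $z$.

Now let $x$ vary. The last formula defines a holomorphic map $L\colon\wF_t\to E/E_V$, homogeneous of degree one, which vanishes only at the vertex. By Proposition \ref{prop:mult}(ii) and Lemma \ref{lem:linear}, we have $\wF_t\cong\CC^d$. Then $L$ is an injective linear map. It follows that $\Psi\colon V\times\CC^d\to X$ is an immersion at $(\iota(z),0)$, for every $z$. Its image is the germ of $X_{\leq t}$. Hence $X_{\leq t}$ is smooth at $\iota(z)$, and its tangent space is the inverse image of $L(\CC^d)$ in $E$.
\end{proof}

\begin{proposition}\label{prop:start}
Assume \eqref{eq:hyp}, and suppose that $U$ has no fixed points in $N$. Let $s$ be the smallest positive critical value, and let $d=\dim F_s$. Then $\wF_s$ is isomorphic to $\CC^d$ with its usual dilations, and $X_{\leq s}$ is linear along the twistor plane of any point of $F_s^*$.
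\end{proposition}

\begin{proof}
There are no critical values between $-s$ and $s$, so $V=X_{<s}$ equals $X_{\leq-s}$. Let $x\in F_s^*$, with twistor plane $\iota$. We identify $F_s^*$ with $\wF_s^*$. By Lemma \ref{lem:cell}(iii), the point $y=\iota(0,1)$ is a smooth point of $V$, and $T_yV=E_{\leq-s}$. Choose $\rho$ and $\Psi$ at $y$ as in Proposition \ref{prop:mult}(iii). By Lemma \ref{lem:cell}(ii), for small $\tau$ we have
$$
\iota(\tau,1)=\Psi(y_\tau,\tau x),\qquad y_\tau=\rho(\iota(\tau,1)).
$$

The velocity of this arc at $\tau=0$ is a non-zero vector of $E_s$, so it is not tangent to $V$. Thus there is a local holomorphic function $f$, vanishing on $V$, such that $f(\iota(\tau,1))$ has a simple zero at $\tau=0$. The function
$$
\beta(x')=\frac{d}{d\tau}\Big|_{\tau=0}f(\Psi(y,\tau x'))
$$
is holomorphic on $\wF_s$ and homogeneous of degree one. Since $f\circ\Psi$ vanishes on $V\times\{0\}$, we have $f(\Psi(y_\tau,\tau x))=\tau\beta(x)+O(\tau^2)$. Hence $\beta(x)\neq0$. As $x$ was arbitrary, Lemma \ref{lem:linear} gives $\wF_s\cong\CC^d$.

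By Lemma \ref{lem:cell}(ii), the variety $X_{\leq s}$ is smooth at $\iota(z)$ when $z_1\neq0$, with tangent space $E_{\leq s}$. We must prove the same at $y$, and then the other points $\iota(0,z_2)$ follow by dilation. By Proposition \ref{prop:mult}(i),
$$
\dim E_{\leq s}=\dim V+d=\dim E_{\leq-s}+\dim E_s,
$$
so that $E_{\leq s}=E_{\leq-s}\oplus E_s$.

Let $A\colon E_s\to\CC^d$ be the isomorphism which sends $v$ to the vector $v(1,0)\in T_xF_s=\CC^d$. By \eqref{eq:frame}, the vector $v(\tau,0)\in T_{\tau x}F_s=\CC^d$ is equal to $Av$ for all $\tau\neq0$. So Lemma \ref{lem:cell}(ii) shows that the differential of $\Psi^{-1}=(\rho,\pi_s)$ at $\iota(\tau,1)$, for $\tau\neq0$, is
$$
E_{\leq s}\longrightarrow T_{y_\tau}V\oplus\CC^d,\qquad v\longmapsto\big(d\rho(v(\tau,1)),\,Av_s\big).
$$
These maps converge as $\tau\to0$. The limit is an isomorphism, because $d\rho$ is the identity on $T_yV=E_{\leq-s}$. Passing to the inverses, we see that the differential of $\Psi$ at $(y,0)$ is injective, with image $E_{\leq s}$. Hence $X_{\leq s}$ is smooth at $y$, with this tangent space.
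\end{proof}

\bigskip

\noindent{\bf Proof of Theorem~\ref{th:main}:}

We first verify \eqref{eq:hyp}, and we find a member of the filtration which is linear along a twistor plane.

Suppose that $U$ has a fixed component of codimension $4q$ in $N$. The cone over it is a component of $F_0^*$, of complex codimension $2q$. Since $U$ preserves the holomorphic symplectic form, its weights on the normal space occur in opposite pairs. So $C_0$ has a component of dimension $m-q$, and \eqref{eq:hyp} holds. By Proposition \ref{prop:mult}(i), applied to the smallest positive critical value, $X_{\leq0}$ is irreducible. By Lemma \ref{lem:cell}(i), it is linear along the twistor plane of any point of $F_0^*$.

Suppose instead that $U$ has no fixed points. Then $H^j(N)=0$ for $0<j\leq2n+2$, so $N$ is a homology sphere by Poincar\'e duality. There is a negative critical value, hence $\dim X_{\leq0}\geq1$. Thus \eqref{eq:hyp} holds with $m-1$ in place of $q$. Proposition \ref{prop:start} shows that $\wF_s$ is a vector space and that $X_{\leq s}$ is linear along a twistor plane.

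In either case, we apply Proposition \ref{prop:step} to the remaining positive critical values in increasing order. We conclude that $\wF_t\cong\CC^d$, with $d\geq1$ and with the usual dilations, for the largest critical value $t$. For this value $X_{\leq t}=X$. As $X$ is normal, the surjective morphism $\pi_t$ lifts to a surjective morphism $X\to\CC^d$ which commutes with dilations. Any of its coordinates is a non-zero element $f\in R_1$.

The real part of $f$ is harmonic on the K\"ahler cone, and it has the form $r\varphi$, with $\varphi$ a non-zero function on $N$. Therefore $\Delta\varphi=(4n+3)\varphi$. The Ricci tensor of $N$ is $(4n+2)g$, so equality holds in the eigenvalue estimate of Lichnerowicz. By Obata's theorem \cite{Ob}, $(N,g)$ is isometric to the unit sphere.
\hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem~\ref{th:sphere}:}

If $g$ does not have constant curvature, a theorem of Tanno says that the Lie algebra of Killing fields is the direct sum of $\mathfrak{sp}(1)$ and the Lie algebra of $\Aut(N)$ (see \cite{Tan} and \cite[Chapter 13]{BG}). Then the compact group $\Aut(N)$ contains a circle. Theorem \ref{th:main} shows that $g$ is round, a contradiction.

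So $N=S^{4n+3}/\Gamma$ is a space form. Since $n\geq1$, we have $H_j(\Gamma)=H_j(N)=0$ for $1\leq j\leq3$. The only non-trivial perfect group which acts freely and linearly on a sphere is the binary icosahedral group \cite[Chapter 6]{Wolf}, and its third homology group is $\ZZ_{120}$. Hence $\Gamma$ is trivial.
\hfill$\square$

\subsection*{Torus actions and symplectic singularities}
A larger torus has circles with larger fixed point sets, so less cohomology is required to vanish.

\begin{corollary}\label{cor:rank}
Let $(N,g)$ be a compact $3$-Sasakian manifold of dimension $4n+3$ such that $\Aut(N)$ has rank $p\geq1$. If $H^j(N;\ZZ)=0$ for $0<j\leq2(n+2-p)$, then $(N,g)$ is isometric to the round sphere.
\end{corollary}

\begin{proof}
For $p=1$, this is Theorem \ref{th:main}, since $q\leq n+1$. Let $p\geq2$, and let $T\subset\Aut(N)$ be a maximal torus. By Borel's theorem, $T$ has a fixed point in the projective variety $X^*/\CC^*$. So a subtorus $T'$ of dimension at least $p-1$ fixes a point $x\in N$, and therefore it fixes the twistor plane of $x$. The torus $T'$ acts faithfully on the normal space $\HH^n$ of this plane, as a subgroup of $\Sp(n)$. Among its $n$ weights, which are defined up to sign, choose $p-2$ linearly independent ones, and let $U$ be a circle in their common kernel. The fixed component of $U$ through $x$ has codimension at most $4(n+2-p)$. Now apply Theorem \ref{th:main}.
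\end{proof}

For instance, the round sphere is the only $2n$-connected $3$-Sasakian manifold of dimension $4n+3$ with an effective action of a $2$-torus by automorphisms. Recall that the link of an isolated complete intersection singularity of dimension $2n+2$ is always $2n$-connected.

Next we consider symplectic singularities in the sense of Beauville \cite{Bea}. Building on \cite{NO,XZ}, Odaka proved that the analytic germ of such a singularity is isomorphic to the germ at the vertex of an affine hyperk\"ahler cone \cite[Corollary 1.3]{Od}. For an isolated singularity, this is the cone $X$ of a compact $3$-Sasakian manifold.

\begin{corollary}\label{cor:mumford}
Let $Y$ be a symplectic variety of dimension at least four which is smooth outside a point $y$. Suppose that $(\CC^*)^2$ acts effectively on $Y$ and fixes $y$. If the link of $y$ is an integral homology sphere, then $Y$ is smooth at $y$.
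\end{corollary}

\begin{proof}
Identify the germ $(Y,y)$ with the germ $(X,0)$ of the cone over a compact $3$-Sasakian manifold $N$. Then $N$ is a homology sphere. The automorphism group of an isolated singularity has a maximal reductive subgroup which contains a conjugate of every reductive subgroup \cite{Mul}. Here it has rank at least two. So the dilations are contained in a $2$-dimensional algebraic torus, which acts on $X$ preserving the grading.

By the theorem of Matsushima in its Sasaki-Einstein form \cite[Chapter 11]{BG}, the holomorphic vector fields of $X^*$ which commute with the dilations are the complexification of those which come from Killing fields of $N$. Thus the isometry group of $N$ has rank at least two, and its dimension is greater than three. By Theorem \ref{th:sphere}, $N$ is round, and so $X\cong\CC^m$.
\end{proof}

\subsection*{Examples}
The range of degrees in Theorem \ref{th:main} cannot be shortened to $0<j\leq2q-1$.
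\begin{itemize}
\item On $\RR\PP^{4n+3}$ there is a circle of automorphisms with $q=1$. Here $H^1=0$ and $H^2=\ZZ_2$.
\item Let $\Gamma$ be the binary icosahedral group, embedded in $\Sp(n+1)$ as diagonal matrices with equal entries. The group $\mathrm{SO}(n+1)$ acts by automorphisms on $S^{4n+3}/\Gamma$, and a rotation of one coordinate plane has $q=2$. Here $H^j=0$ for $1\leq j\leq3$, and $H^4=\ZZ_{120}$.
\item The simply connected $7$-manifolds $P_k$ of \cite{Hit,GWZ}, with $k\geq2$, have a $3$-dimensional automorphism group. They satisfy $H^j=0$ for $1\leq j\leq3$, and $H^4=\ZZ_k$. By Theorem \ref{th:main}, no circle of automorphisms has a fixed point, so $q=2$.
\end{itemize}
The last family also shows that Theorem \ref{th:sphere} fails for rational homology spheres.

The hyperk\"ahler condition cannot be weakened either. In \cite[Section 3.2]{LST}, every homotopy sphere of dimension $4n+3$ which bounds a parallelizable manifold is realized as a Sasaki-Einstein link of a Brieskorn singularity
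$$
w_0^2+w_1^2+w_2^{a_2}+\dots+w_{2n+2}^{a_{2n+2}}=0.
$$
The rotations of the variables $w_0,w_1$ commute with the dilations. By Matsushima's theorem again, these metrics have a Killing field which commutes with the Reeb field and is independent of it. So all these spheres, exotic or not, have non-round Sasaki-Einstein metrics with continuous symmetry beyond the Reeb flow.

\begin{remark}
The circle $U$ is needed to construct the filtration $X_{\leq t}$, and we have no substitute for it when $\Aut(N)$ is finite. Theorem \ref{th:sphere} says that a non-round $3$-Sasakian homotopy sphere, if one exists, has no Killing fields other than the combinations of the Reeb fields. Whether such a sphere exists remains open, even in dimension seven.
\end{remark}

\end{document}
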